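\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\ihat}{\hat{\imath}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}

\title{Maximin Action Identification at Every Risk Level:\\ Instance-Wise Complexity and the Price of Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of rollouts needed to identify the maximin action of a two-round game with error probability $\delta$, without letting $\delta$ tend to zero. We introduce a complexity term that separates the search for a refutation of each bad action from its verification. It is a lower bound on every instance, even for strategies that know the instance up to relabeling, and a new algorithm, Maximin-Knockout, nearly attains it. No algorithm attains the instance-wise optimum within a constant factor, and we determine the exact loss. When the opponent has at most $L$ replies and the gap is at least $\Delta$, the best competitive ratio is of order
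\[1+\log_+\frac{L}{\log(1/\delta)}+\frac{\log\log(1/\Delta)}{\log(1/\delta)},\]
and Maximin-Knockout achieves it.
\end{abstract}

\noindent\textbf{Keywords:} multi-armed bandit problems, games, best-arm identification, instance optimality, tournaments

\section{Setting: Maximin Actions at an Arbitrary Risk Level}

One strong reply of the opponent is enough to show that a move is bad, whereas all replies must be examined to show that it is good. Alpha-beta pruning exploits this asymmetry when positions are evaluated exactly \citep{KM75}. In Monte Carlo Tree Search, positions are evaluated by random rollouts, and it is natural to ask how much can still be saved.

We consider this question in the model of \citet{GKK16}. Player A has $K\ge2$ actions, and player B has $K_i$ replies to action $i$. Each pair $(i,j)$ is a Bernoulli arm with unknown mean $\mu_{i,j}$, the probability that A wins. The set of arms is $\cP$, and the arms $(i,\cdot)$ form group $i$. The value of action $i$ is $\min_j\mu_{i,j}$, and a \emph{maximin action} is one of largest value.

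A strategy draws arms sequentially, possibly at random, stops after $\tau$ draws and recommends an action $\ihat$. It is \emph{$\delta$-PAC} if, for every $\bmu\in[0,1]^\cP$,
\[\bP_\bmu(\tau<\infty\text{ and $\ihat$ is not a maximin action})\le\delta,\]
and if $\tau$ is almost surely finite whenever the maximin action is unique.

We measure strategies against the usual instance-wise benchmark \citep{CL16}. A \emph{relabeling} $\pi$ permutes the arms within each group and permutes groups of equal size. With $\pi$ uniformly distributed, let
\[\OPT(\bmu,\delta)=\inf_{\delta\text{-PAC strategies}}\ \bE_\pi\,\bE_{\pi\bmu}[\tau].\]
The strategy in the infimum may be designed for $\bmu$, but it has to be correct on all models. Our aim is a single strategy that comes as close as possible to $\OPT(\bmu,\delta)$ for all $\bmu$.

\paragraph{Related work.}
The main theorem of \citet{GKK16} bounds the sample complexity of their algorithm M-LUCB, with probability $1-\delta$, by $O(H^*\log(H^*/\delta))$. Here $H^*$, recalled in \eqref{eq:Hstar}, is a sum of inverse squared gaps over \emph{all} the arms. \citet{KK17} and \citet{HASM17} treat deeper trees. At depth two their bounds are again sums over all the arms, the best being of order $H^*\log(|\cP|/\delta)$ up to iterated logarithms. When $\bmu$ is fixed and $\delta\to0$, tracking strategies are optimal \citep{DK19,KK21}, but in this limit the cost of locating a refutation disappears. Closing the gap at a fixed $\delta$ is pointed out as a difficulty by \citet{WS22}, whose bounds nearly match for groups of bounded size. A similar gap remains in the fixed-budget setting \citep{LNJ26}.

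When every $K_i$ equals one, the problem is best-arm identification. There the gap-entropy conjectures of \citet{CL16} were recently proved for Gaussian arms \citep{AKL26,YZZ26}. In particular, one algorithm uses $O(\OPT+\Delta^{-2}\log\log(1/\Delta))$ samples on every instance with small gap $\Delta$. The iterated logarithm is needed already for two arms \citep{Far64,CL15}.

Refuting a single action resembles finding an arm beyond a \emph{known} threshold \citep{JHR16,KSJ20}. The closest result is that of \citet{LC26}, who identify for this problem a trade-off between search and verification of the form that we use for each group. For $L$ arms, their upper bound loses a factor $\log L$ on verification and at least $\log^5L$ on search. Their lower bound loses $\log^2(m+1)$ on search and assumes $\delta<\min(10^{-8},1/(64m^2))$, where $m$ arms are beyond the threshold. In a game the threshold is also unknown, and its best position depends on all the groups.

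\paragraph{Contributions.}
Section~\ref{sec:algo} presents the Maximin-Knockout algorithm and bounds its expected sample complexity (Theorem~\ref{thm:upper}). The bound is never of larger order than that of M-LUCB, and it can be as small as the square root of the number of arms, up to a logarithm. Section~\ref{sec:lower} gives a lower bound of the same form for every model with means in $[1/4,3/4]$ and every $\delta\le1/10$ (Theorem~\ref{thm:lower}). It then shows that the remaining factor is the best that any algorithm can guarantee (Theorem~\ref{thm:ratio}). In particular, the guarantee just quoted for best-arm identification is impossible in games. Section~\ref{sec:examples} discusses examples, and Section~\ref{sec:persp} shows that the loss becomes polynomial for approximate identification. The proofs are in the Appendix.

\paragraph{Notation.}
Throughout, $\delta\le1/10$, $\ell=\log(1/\delta)$, $L=\max_iK_i$ and $\log_+=\max(\log,0)$. For the analysis, we order the arms so that $\mu_{i,1}\le\mu_{i,2}\le\dots$ for each $i$ and $\mu_{1,1}\ge\mu_{2,1}\ge\dots$. The sample complexity bounds assume that the gap $\Delta=\mu_{1,1}-\mu_{2,1}$ is positive. We write $N_P(t)$ for the number of draws of arm $P$ up to time $t$. The letters $c,C$ denote positive absolute constants that may change from line to line.

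\section{A Tournament Algorithm: M-Knockout}\label{sec:algo}

The algorithm looks for refutations by playing tournaments within groups. Tournaments with increasingly long matches are classical \citep[see][]{FOPS17}. They are close to Sequential Halving \citep{KKS13}, which is known to benefit from having many good arms \citep{ZSSJ23}. Our matches are randomized, so that the logarithm of a winning probability is a Lipschitz function of the means.

\subsection{Duels and Tournaments}

A \emph{duel of length $m>0$} between two entrants is decided by a fair coin if $m<1$. Otherwise, each entrant is drawn an independent Poisson$(m)$ number of times. If $Z$ and $Z'$ are the numbers of ones obtained by the first and second entrant, the first wins with probability $1/(1+e^{(Z-Z')/\sqrt m})$. Small means are thus favored. Let
\[\lambda=5+\max\big(0,\log_2(L/\ell)\big).\]

\paragraph{Knockout$(i,b)$.} Let $M_0=2^D$ be the power of two in $[8K_i,16K_i)$. Choose $M_0$ entrants independently and uniformly in group $i$, and place them at the leaves of a complete binary bracket. In round $r=0,\dots,D-1$, the $M_r=M_02^{-r}$ remaining entrants meet in duels of length
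\begin{equation}\label{eq:lengths}
m_r=\frac{b}{\lambda M_r}\quad\text{if }M_r>\ell,\qquad m_r=\frac{b}{\sqrt{\ell M_r}}\quad\text{if }M_r\le\ell .
\end{equation}
Return the winner.

\medskip
At most $\lambda$ rounds have $M_r>\ell$, so the expected number of draws is at most $\sum_rM_rm_r\le b+b/(1-2^{-1/2})\le5b$.

\subsection{The Maximin-Knockout Algorithm}

As in LUCB \citep{KTAS12}, the effort goes to two contending actions at a time. We use the exploration rate and confidence radius
\[\gamma(s,t)=\log\frac{8s^2t^2}{\delta},\qquad w(s,t)=\sqrt{\frac{\gamma(s,t)}{2^{t+1}}}.\]
The algorithm runs in epochs $s=1,2,\dots$. All samples are fresh, and ties are broken arbitrarily. Epoch $s$ has two stages, each with budget $B=K2^s$.
\begin{itemize}
\item \emph{Refutation stage.} Set $U_i=+\infty$ and $t_i=1$ for all $i$, and repeat the following. Of the two actions with the largest $U_i$, let $i$ be the one with the smaller $t_i$, and put $t=t_i$. If a further charge of $2^t$ would exceed the budget, end the stage. Otherwise, charge $2^t$ and perform \emph{trial $t$ of action $i$}: run Knockout$(i,2^t)$, draw its winner $2^t$ times to get an empirical mean $\hat\mu$, and set
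\[U_i\leftarrow\min\big(U_i,\ \hat\mu+w(s,t)\big),\qquad t_i\leftarrow t+1.\]
\item \emph{Verification stage.} Let $\ihat$ maximize $U_i$, and let $\hat\theta=\max_{i\ne\ihat}U_i$. Take the arms of group $\ihat$ in turn. For $t=1,2,\dots$, draw a batch of $2^t$ samples from the current arm, until the mean $\hat\mu$ of a batch satisfies $\hat\mu-w(s,t)>\hat\theta$. The arm then \emph{passes}. If a batch would exceed the budget, go to the next epoch. If all the arms pass, stop and recommend $\ihat$.
\end{itemize}

\subsection{Analysis of the Algorithm}

For a threshold $\theta$ and an arm with $\mu_{i,j}<\theta$, define
\[H_{i,j}(\theta)=\sum_{k=1}^{K_i}\frac{1}{\max\big[(\theta-\mu_{i,j})^2,(\mu_{i,k}-\mu_{i,j})^2\big]},\qquad
S_{i,j}(\theta)=\bigg(\sum_{k=1}^{j}\frac1{H_{i,k}(\theta)}\bigg)^{-1}.\]
For weights $u,v\ge1$, our complexity term is
\begin{equation}\label{eq:Gamma}
\Gamma_\bmu(u,v)=\inf_{\mu_{2,1}<\theta<\mu_{1,1}}\Bigg[\sum_{j=1}^{K_1}\frac{v}{(\mu_{1,j}-\theta)^2}+\sum_{i=2}^K\ \min_{j:\,\mu_{i,j}<\theta}\bigg(u\,S_{i,j}(\theta)+\frac{v}{(\theta-\mu_{i,j})^2}\bigg)\Bigg].
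\end{equation}

\begin{theorem}\label{thm:upper}
M-Knockout is $\delta$-PAC. For every $\bmu\in[0,1]^\cP$ with $\Delta>0$, it satisfies
\[\bE_\bmu[\tau]\le C\,\Gamma_\bmu(\lambda,\beta),\qquad\text{where }\ \beta=\ell+\log\log\frac{4L}{\Delta}.\]
\end{theorem}

The first sum in \eqref{eq:Gamma} is the cost of verifying that all replies to the best action lie above $\theta$. For any other action, $H_{i,k}(\theta)$ is the cost of singling out the refutation $(i,k)$. If any of the $j$ smallest arms is acceptable, the rates $1/H_{i,k}(\theta)$ add up, which gives the search cost $S_{i,j}(\theta)$. The last term is the cost of verifying the arm that was found. The risk level multiplies only the verification costs.

To compare with M-LUCB, let $\bar\theta=(\mu_{1,1}+\mu_{2,1})/2$ and
\begin{equation}\label{eq:Hstar}
H^*=\sum_{(i,j)\in\cP}\frac1{\max\big[(\mu_{i,1}-\bar\theta)^2,(\mu_{i,j}-\mu_{i,1})^2\big]},\quad
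H_0=\sum_{j=1}^{K_1}\frac1{(\mu_{1,j}-\mu_{2,1})^2}+\sum_{i=2}^K\frac1{(\mu_{1,1}-\mu_{i,1})^2}.
\end{equation}
The first quantity is the complexity term used in the analysis of \citet{GKK16}. Taking $\theta=\bar\theta$ and $j=1$ in \eqref{eq:Gamma} gives the following.

\begin{corollary}\label{cor:simple}
M-Knockout satisfies $\bE_\bmu[\tau]\le C(\lambda H^*+\beta H_0)$.
\end{corollary}

Since $H_0\le H^*$ and $H^*\ge\max(L,4/\Delta^2)$, this is at most $CH^*\log(H^*/\delta)$. Moreover, $H_0$ involves only $K_1+K-1$ arms.

\section{Lower Bounds}\label{sec:lower}

\subsection{A Lower Bound for Every Model}

As usual with bounds stated in terms of gaps, we keep the means away from $0$ and $1$.

\begin{theorem}\label{thm:lower}
For every $\bmu\in[1/4,3/4]^\cP$ with $\Delta>0$ and every $\delta\le1/10$,
\[\OPT(\bmu,\delta)\ge10^{-4}\,\Gamma_\bmu(1,\ell).\]
\end{theorem}

Because $\Gamma_\bmu(\lambda,\beta)\le\max(\lambda,\beta/\ell)\,\Gamma_\bmu(1,\ell)$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give, for these models,
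\begin{equation}\label{eq:sandwich}
c\,\Gamma_\bmu(1,\ell)\le\OPT(\bmu,\delta)\le C\max(\lambda,\beta/\ell)\,\Gamma_\bmu(1,\ell),
\end{equation}
where the right-hand side is achieved by M-Knockout.

\subsection{The Price of Adaptivity}

Can a better algorithm remove the factor $\max(\lambda,\beta/\ell)$? Define the optimal competitive ratio
\[\rho(L,\Delta_0,\delta)=\sup_{\substack{K,K_1,\dots,K_K\\ \max_iK_i\le L}}\ \ \inf_{\delta\text{-PAC strategies}}\ \ \sup_{\substack{\bmu\in[1/4,3/4]^\cP\\ \Delta\ge\Delta_0}}\ \frac{\bE_\bmu[\tau]}{\OPT(\bmu,\delta)}.\]

\begin{theorem}\label{thm:ratio}
For all $L\ge1$, $0<\Delta_0\le1/4$ and $\delta\le1/10$, the ratio $\rho(L,\Delta_0,\delta)$ is within absolute constant factors of
\[1+\log_+\frac{L}{\log(1/\delta)}+\frac{\log\log(1/\Delta_0)}{\log(1/\delta)}.\]
The upper bound is achieved by M-Knockout, which does not use $\Delta_0$. The lower bound holds already for $K=2$.
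\end{theorem}

The last term is the known two-arm phenomenon. The middle term is forced by models with $\Delta=1/4$, so no algorithm can guarantee $C\cdot\OPT(\bmu,\delta)+f(\Delta,\delta)$ on all trees, whatever the function $f$. The theorem also shows that the ratio is bounded exactly when $\log(1/\delta)$ is at least of order $L+\log\log(1/\Delta_0)$.

\paragraph{Idea of the proof.}
Suppose that a fraction $4^k/M$ of the replies to the bad action refute it, each with margin $2^{-k}$. If $k$ is known, a refutation is found with $O(M)$ draws. To detect one, however, a strategy must follow some arms until their centered sums reach $2^k$. By Doob's maximal inequality, the costs of doing so for different values of $k$ add up, and about $\log(L/\ell)$ values are possible.

\section{Examples and Discussion}\label{sec:examples}

Take $K=K_1=\dots=K_K=n$. Let $m\ge1$ arms of each suboptimal group have mean $1/4$, and let all other arms have mean $1/2$. Whatever $m$ is, $H^*$ is of order $n^2$ and $H_0$ is of order $n$. Table~\ref{tab} compares the bounds.

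\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & $m=1$ & general $m$ & $m=n$\\
\hline
Upper bound for M-LUCB & $n^2(\ell+\log n)$ & $n^2(\ell+\log n)$ & $n^2(\ell+\log n)$\\
\hline
Upper bound of Theorem~\ref{thm:upper} & $\lambda n^2+n\ell$ & $\lambda n^2/m+n\beta$ & $n(\ell+\log n)$\\
\hline
Lower bound of Theorem~\ref{thm:lower} & $n^2+n\ell$ & $n^2/m+n\ell$ & $n\ell$\\
\hline
Leading term as $\delta\to0$ & $n\ell$ & $n\ell$ & $n\ell$\\
\hline
\end{tabular}
\caption{Orders of magnitude in an $n\times n$ game with $m$ refutations per bad action.}\label{tab}
\end{table}

For $m=n$ and fixed $\delta$, M-Knockout never draws most of the arms. This is the square-root saving of alpha-beta pruning. For $m=1$, the leading term as $\delta\to0$ underestimates the complexity by a factor $n/\ell$ when $\ell\le n$.

The minimum over $j$ in \eqref{eq:Gamma} matters as well. Let $K=2$, $K_1=1$ and $\mu_{1,1}=1/2$. Let group $2$ have one arm at $1/4$ and $L-1\ge1$ arms at $1/2-\eta$, with $\eta\le1/8$. Then $\Gamma_\bmu(1,\ell)$ is of order $\min(L+\ell,\ \ell/\eta^2)$. The best reply of the opponent is worth finding only once $\ell$ is of order $L\eta^2$ or more.

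\section{Perspectives}\label{sec:persp}

Like the main theorem of \citet{GKK16}, our results concern exact identification. For a tolerance $\epsilon>0$, call a strategy $(\epsilon,\delta)$-PAC if, on every model, it stops almost surely and with probability at least $1-\delta$ recommends an action whose value is within $\epsilon$ of the best. Define $\OPT_\epsilon$ accordingly. No logarithmic competitive ratio is then possible.

\begin{proposition}\label{prop:eps}
Let $\epsilon=1/8$ and $\delta=1/10$, let $K$ be large enough, and let $K_i=K^3$ for all $i$. For every $(\epsilon,\delta)$-PAC strategy there is $\bmu\in[1/4,3/4]^\cP$ with $\bE_\bmu[\tau]\ge c\,(K/\log K)\,\OPT_\epsilon(\bmu,\delta)$.
\end{proposition}

Some questions remain. We have determined the competitive ratio up to constants, but $\OPT(\bmu,\delta)$ itself only within the factor in \eqref{eq:sandwich}. A formula that is exact up to constants would have to include the gap entropy, and for $L=1$ the results of \citet{AKL26} and \citet{YZZ26} are finer than ours. The constant in Theorem~\ref{thm:upper} is very large, and we make no claim about practical performance. Finally, we do not treat deeper trees.

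\appendix

\section{Analysis of the Maximin-Knockout algorithm}

We first bound the error probability. By Hoeffding's inequality, the mean of $2^t$ fresh samples deviates by more than $w(s,t)$ in a given direction with probability at most $\delta/(8s^2t^2)$. These bounds sum over $s,t\ge1$ to less than $\delta/2$.

Fix a maximin action $i^*$, with value $v^*$. Every arm of group $i^*$ has mean at least $v^*$, so with probability at least $1-\delta/2$ we have $U_{i^*}\ge v^*$ in all epochs. On this event, whenever $\ihat$ is not maximin, $\hat\theta\ge v^*>\mu_{\ihat,1}$. A wrong recommendation then requires that some batch from the single arm $(\ihat,1)$ overestimate its mean by more than $w(s,t)$. Conditioning on the refutation stage of each epoch, this has total probability at most $\delta/2$. The error probability is therefore at most $\delta$.

The sample complexity bound, which also gives almost sure termination, rests on three lemmas proved below.

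\begin{lemma}\label{lem:knockout}
Let $\eta=\theta-\mu_{i,j}>0$. If $b\ge C\big(\lambda S_{i,j}(\theta)+\ell/\eta^2\big)$, then with probability at least $4/5$ the winner of Knockout$(i,b)$ has mean at most $\theta-\eta/2$.
\end{lemma}

\begin{lemma}\label{lem:certificate}
Let $G=\Gamma_\bmu(\lambda,\beta)$ and $\kappa=\Delta/\sqrt{8\lambda L}$. Then $\beta K\le G\le\beta K/\kappa^2$. Moreover, there are a threshold $\theta$ and indices $j_2,\dots,j_K$ such that all the margins $g_j=\mu_{1,j}-\theta$ and $\eta_i=\theta-\mu_{i,j_i}$ are at least $\kappa/2$, and
\[\lambda\sum_{i\ge2}S_{i,j_i}(\theta)+\beta\bigg(\sum_jg_j^{-2}+\sum_{i\ge2}\eta_i^{-2}\bigg)\le32\,G.\]
\end{lemma}

\begin{lemma}\label{lem:technical}
Let $a\ge1$.
\begin{enumerate}
\item[(a)] Suppose that attempt $t=1,2,\dots$ costs $2^t$ and that, whenever $2^t\ge a$, it succeeds with probability at least $3/4$ given the earlier failures. Then the expected cost up to and including the first success is at most $6a$.
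\item[(b)] For every $c_1\ge1$ there is $c_2$, depending only on $c_1$, such that for $u,t\ge1$ the inequality $2^t\ge c_2a(u+\log\log(4a))$ implies $2^t\ge c_1a(u+\log t)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $\theta$ and the $j_i$ as in Lemma~\ref{lem:certificate}, and consider epoch $s$. We may suppose that the outcomes of all its trials and batches are generated independently in advance.

Since $\lambda\le5L$, we have $\log\log(16/\kappa^2)\le C\beta$. Also $\gamma(s,t)\le2(\ell+\log s+\log t)$. By Lemma~\ref{lem:technical}(b), for every $g\in[\kappa/2,1]$,
\begin{equation}\label{eq:width}
2^t\ge C(\beta+\log s)/g^2\quad\Longrightarrow\quad w(s,t)<g/4.
\end{equation}

Call trial $t$ of an action $i\ge2$ \emph{successful} if it gives $\hat\mu+w(s,t)<\theta$. By Lemma~\ref{lem:knockout}, \eqref{eq:width} and Hoeffding's inequality, this has probability at least $4/5-\delta/8\ge3/4$ as soon as
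\[2^t\ge C\big(\lambda S_{i,j_i}(\theta)+(\beta+\log s)/\eta_i^2\big).\]
Let $R_i$ be the sum of the charges $2^t$ of the trials of action $i$, up to and including the first successful one.

Similarly, call batch $t$ of arm $(1,j)$ successful if $\hat\mu-w(s,t)>\theta$. This has probability at least $3/4$ as soon as $2^t\ge C(\beta+\log s)/g_j^2$. Let $V_j$ be the total size of the batches of this arm, up to and including the first successful one. Lemmas~\ref{lem:technical}(a) and~\ref{lem:certificate} give
\[\bE\bigg[2\sum_{i\ge2}R_i+\sum_jV_j\bigg]\le C\,\frac G\beta\,(\beta+\log s).\]
Apply Lemma~\ref{lem:technical}(b) with $a=G/(\beta K)\in[1,\kappa^{-2}]$ and $u=\beta$. It shows that the right-hand side is at most $B/10=K2^s/10$ whenever $2^s\ge CG/K$. For such an $s$, by Markov's inequality, the following two statements hold together with probability at least $1-1/10-\delta/2\ge3/4$:
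\[2\sum_{i\ge2}R_i+\sum_jV_j\le B,\qquad\text{every trial of action $1$ gives }\hat\mu+w(s,t)\ge\mu_{1,1}.\]

We claim that the algorithm then stops in epoch $s$. We always have $U_1>\theta$. As long as some $i\ge2$ has $U_i\ge\theta$, both selected actions have an upper bound of at least $\theta$, and at least one of them is suboptimal. A selected suboptimal action has thus had no successful trial yet, so the charges of action $i\ge2$ total at most $R_i$. Action $1$ is tried only when $t_1\le t_i$ for such an action $i$, so its charges total at most $\max_iR_i$. The budget therefore cannot end the stage before $U_i<\theta$ for all $i\ge2$.

As the $U_i$ never increase, the stage ends with $\ihat=1$ and $\hat\theta<\theta$. Each arm $(1,j)$ then passes after at most $V_j$ draws, which proves the claim.

Given that it is reached, epoch $s$ uses at most $(5+1)B+B=7K2^s$ draws in expectation. Lemma~\ref{lem:technical}(a), applied to the epochs, gives $\bE_\bmu[\tau]\le CG$. \qed

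\subsection{Proof of Lemma~\ref{lem:knockout}}

\paragraph{Duels.}
Let $\pi(\mu,\nu)=1-\pi(\nu,\mu)$ be the probability that an entrant of mean $\mu$ beats one of mean $\nu$ in a duel of length $m$, and let $h=m^{-1/2}$. We claim that
\begin{align}
e^{-(\mu-\mu')/h}\,\pi(\mu',\nu)\le\pi(\mu,\nu)&\le\pi(\mu',\nu)\qquad\text{for }\mu'\le\mu,\label{eq:lip}\\
\pi(\mu,\nu)&\le4e^{-(\mu-\nu)/h}.\label{eq:tail}
\end{align}
Both are clear if $m<1$, since then $\pi=1/2$ and $h>1$.

If $m\ge1$, the number of ones $Z_\mu$ is Poisson$(m\mu)$. We may write $Z_\mu=Z_{\mu'}+Y$, with $Y$ an independent Poisson$(m(\mu-\mu'))$ variable. For $y\ge0$, the ratio $(1+e^z)/(1+e^{z+y})$ lies in $[e^{-y},1]$, and $\bE[e^{-hY}]\ge e^{-(\mu-\mu')/h}$ by Jensen's inequality. This gives \eqref{eq:lip}. Since $h\le1$,
\[\pi(\mu,\nu)\le\bE\big[e^{-h(Z_\mu-Z_\nu)}\big]=\exp\big(m\mu(e^{-h}-1)+m\nu(e^h-1)\big)\le\exp\Big(-\frac{\mu-\nu}h+\frac12+(e-2)\Big),\]
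which gives \eqref{eq:tail}.

\paragraph{Marked nodes.}
Let $n=K_i$ and $x_k=\theta-\mu_{i,k}$. Define $m_r$ by \eqref{eq:lengths} for $0\le r\le D$, and let $h_r=m_r^{-1/2}$. Write $\pi_r(a,k)$ for the probability that arm $a$ beats arm $k$ in round $r$. One checks from \eqref{eq:lengths} that $m_{r+1}\ge\sqrt2\,m_r$ for every $r$, and hence
\begin{equation}\label{eq:geom}
\sum_{t\ge r}h_t\le7h_r,\qquad\sum_{t<r}\frac1{h_t}\le\frac6{h_r}.
\end{equation}
Let $A=200$ and $y_r=\max(Ah_r,\eta)$, a nonincreasing sequence. We may assume $b\ge A^2\ell/\eta^2$, so that $y_r=\eta$ whenever $M_r\le\ell$. In particular $y_D=\eta$.

Each of the $M_r$ nodes at height $r$ of the bracket has a \emph{champion}, the entrant that won its subtree. Call the node \emph{marked} if its champion is an arm $a$ with $x_a\ge y_r$.

Suppose that some node is marked. Take the first one at the smallest such height $r$; this choice depends only on the entrants and on the rounds before $r$. Follow the champions on the path from this node to the root. By \eqref{eq:tail}, in round $t\ge r$ the positive part of the change in the champion's mean has conditional expectation at most $\sup_{z\ge0}4ze^{-z/h_t}=4h_t/e$. By \eqref{eq:geom}, these terms sum to at most $11h_r$. By Markov's inequality, with probability at least $1-22/A$ the mean increases by at most $y_r/2$, and the final winner then has $x\ge y_r/2\ge\eta/2$. Since $22/A+e^{-4}<1/5$, it remains to show that
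\begin{equation}\label{eq:goal}
\bP(\text{no node is marked})\le e^{-4}.
\end{equation}

\paragraph{A recursion for the champions.}
Let $q_r$ be the law of the champion at height $r$, given that no node strictly below it is marked. Thus $q_0$ is uniform. Let $f_r=\sum_{a:\,x_a\ge y_r}q_r(a)$. We may assume that all $f_r<1$, since otherwise \eqref{eq:goal} is trivial. Let $\nu_r$ be $q_r$ conditioned on $\{a:x_a<y_r\}$. Disjoint subtrees are independent, so
\begin{equation}\label{eq:product}
\bP(\text{no node is marked})=\prod_{r=0}^D(1-f_r)^{M_r}\le\exp\Big(-\sum_rM_rf_r\Big),
\end{equation}
and
\[q_{r+1}(a)=2\nu_r(a)W_r(a),\qquad\text{where }\ W_r(a)=\sum_k\nu_r(k)\pi_r(a,k).\]

Fix $a\le j$, so that $x_a\ge\eta$. Let $r_a\le D$ be the first height with $x_a\ge y_{r_a}$. For $r<r_a$ we have $\eta\le x_a<y_r$, hence $y_r=Ah_r$ and $M_r>\ell$. Fix such an $r$. Consider any $k$ with $x_k<y_r$, and put $G_k=\max(x_a,|x_a-x_k|)$. Note that $x_k-x_a\le Ah_r$. We use three estimates.
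\begin{itemize}
\item On $\{k:x_k<y_r\}$, the weight $\nu_r(k)$ is proportional to $\prod_{t<r}W_t(k)$. By \eqref{eq:lip} and \eqref{eq:geom}, $\nu_r(k)\le e^{6A}\nu_r(a)$.
\item By \eqref{eq:lip}, $\pi_r(a,k)\ge e^{-A}\pi_r(k,k)=e^{-A}/2$. Hence $W_r(a)\ge e^{-A}/2$.
\item If $x_k\le0$, then $G_k=x_a-x_k$. Otherwise $G_k\le Ah_r\le x_a-x_k+2Ah_r$. In both cases, \eqref{eq:tail} gives $\pi_r(k,a)\le4e^{2A}e^{-G_k/h_r}$.
\end{itemize}
Since $1-W_r(a)=\sum_k\nu_r(k)\pi_r(k,a)$, these estimates yield
\[\frac1{W_r(a)}=1+\frac{1-W_r(a)}{W_r(a)}\le1+8e^{9A}\,\nu_r(a)\sum_{k=1}^ne^{-G_k/h_r}.\]
Using $\nu_r(a)\ge q_r(a)$ and $2^r=M_0/M_r=\lambda M_0/(bh_r^2)$, we obtain
\[\frac{2^{r+1}}{q_{r+1}(a)}=\frac{2^r}{\nu_r(a)W_r(a)}\le\frac{2^r}{q_r(a)}+8e^{9A}\,\frac{\lambda M_0}b\sum_{k=1}^n\frac{e^{-G_k/h_r}}{h_r^2}.\]
The $h_r$ with $r<r_a$ form a geometric sequence of ratio $2^{-1/2}$, so $\sum_{r<r_a}h_r^{-2}e^{-G_k/h_r}\le C/G_k^2$. Also $\sum_kG_k^{-2}=H_{i,a}(\theta)$. Summing over $r<r_a$ gives
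\[\frac{2^{r_a}}{q_{r_a}(a)}\le n+\frac{C\lambda M_0}{b}\,H_{i,a}(\theta).\]
As $M_0\ge8n$, it follows that $M_{r_a}q_{r_a}(a)\ge\min\big(4,\ cb/(\lambda H_{i,a}(\theta))\big)$. Summing over $a\le j$,
\[\sum_rM_rf_r\ge\sum_{a\le j}M_{r_a}q_{r_a}(a)\ge\min\Big(4,\frac{cb}{\lambda S_{i,j}(\theta)}\Big)=4\]
when $b\ge C\lambda S_{i,j}(\theta)$. With \eqref{eq:product}, this proves \eqref{eq:goal}. \qed

\subsection{Proof of Lemma~\ref{lem:certificate}}

Each action contributes at least $\beta$ to \eqref{eq:Gamma}, so $G\ge\beta K$. For $\theta\ge\bar\theta$, the choice $j=1$ shows that the term of each action $i\ge2$ is at most $4(\lambda L+\beta)/\Delta^2\le\beta/\kappa^2$. At $\theta=\bar\theta$, the term of action $1$ is at most $4\beta L/\Delta^2\le\beta/\kappa^2$. Hence $G\le\beta K/\kappa^2$.

Take $\theta_0$ at which the bracket in \eqref{eq:Gamma} is at most $2G$, and let $\theta_1=\max(\theta_0,\bar\theta)$. Moving from $\theta_0$ to $\theta_1$ multiplies the term of action $1$ by at most $4$ and does not increase the others. Let $j_i$ attain the minimum at $\theta_1$. The bound $\beta/\kappa^2$ above forces $\theta_1-\mu_{i,j_i}\ge\kappa$.

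Now set $\theta=\theta_1-\kappa/2$. All margins are at least $\kappa/2$, and the term of action $1$ decreases. For $k\le j_i$ we have $\theta-\mu_{i,k}\ge(\theta_1-\mu_{i,k})/2$, so the other terms grow by a factor of at most $4$. The total is at most $32G$. \qed

\subsection{Proof of Lemma~\ref{lem:technical}}

For (a), let $t_0$ be the first $t\ge1$ with $2^t\ge a$. The expected cost is at most $2^{t_0}+\sum_{k\ge0}2^{t_0+k}4^{-k}=3\cdot2^{t_0}\le6a$. For (b), put $z=2^t/a$, which is at least $1$ if $c_2\ge1$. Then
\[\log t\le\log(1+\log_2a)+\log(1+\log_2z)\le\log\log(4a)+\frac z{2c_1}+c_3,\]
where $c_3\ge0$ depends only on $c_1$. So $c_1(u+\log t)\le z$ if $c_2\ge2c_1(1+c_3)$. \qed

\section{Analysis of the lower bounds}

Let $d$ be the binary relative entropy. It satisfies $d(x,y)\le(x-y)^2/(y(1-y))$, which is at most $6(x-y)^2$ for $y\in[0.22,0.78]$. We use the standard change of measure \citep[Lemma~1]{KCG16}. If $\sigma$ is a stopping time that is almost surely finite under $\bmu$, and $E$ is an event determined at time $\sigma$, then
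\begin{equation}\label{eq:change}
\sum_{P\in\cP}\bE_\bmu[N_P(\sigma)]\,d(\mu_P,\mu'_P)\ge d\big(\bP_\bmu(E),\bP_{\bmu'}(E)\big)\ge\bP_\bmu(E)\log\frac1{\bP_{\bmu'}(E)}-\log2.
\end{equation}
The left-hand side is the Kullback--Leibler divergence between the laws of the history up to $\sigma$. If $\bP_\bmu(E)\ge0.8$ and $\bP_{\bmu'}(E)\le\delta$, the right-hand side is at least $0.49\,\ell$.

Call a strategy \emph{symmetric} if relabeling the model relabels the law of its history in the same way. Comparing two arms under a symmetric strategy is an idea of \citet{SJR17}, also used by \citet{LC26}. The following version loses no logarithm.

\begin{lemma}\label{lem:swap}
Consider a symmetric strategy with $\bE_\bmu[\tau]<\infty$, where $\bmu\in[1/4,3/4]^\cP$. Let $P,Q$ be arms of the same group, and let $m>0$ satisfy $m(\mu_P-\mu_Q)^2\le1/24$. Then
\[\bE_\bmu[N_P(\tau)\wedge m]\le20\,\bE_\bmu[N_Q(\tau)].\]
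\end{lemma}

\begin{lemma}\label{lem:informed}
Let $K=2$, $K_1=1$ and $\mu_{1,1}=1/2$. If a fraction at least $p>0$ of the arms of group $2$ have mean at most $1/2-\eta$, then $\OPT(\bmu,\delta)\le C(1/p+\ell)/\eta^2$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

Take a $\delta$-PAC strategy and run it after a uniformly random relabeling. The resulting strategy is symmetric and $\delta$-PAC. Its expected number of draws $T$ under $\bmu$ is the average that appears in $\OPT$, and we may assume that $T$ is finite. Let $n_{i,j}=\bE_\bmu[N_{i,j}(\tau)]$ and $T_i=\sum_jn_{i,j}$.

\paragraph{The threshold.}
By continuity, there is $\theta<\mu_{1,1}$ with
\begin{equation}\label{eq:theta}
\sum_j\frac{\ell}{(\mu_{1,j}-\theta)^2}=100\,T.
\end{equation}
Since $\sum_jn_{1,j}\le T$, some $j^*$ satisfies $n_{1,j^*}(\mu_{1,j^*}-\theta)^2\le\ell/100$.

Suppose that $\theta\le\mu_{2,1}$. Lower $\mu_{1,j^*}$ to $\mu_{2,1}-\zeta$, so that action $1$ is no longer maximin. Applying \eqref{eq:change} to $\{\ihat=1\}$ and letting $\zeta\downarrow0$ gives $0.06\,\ell\ge0.49\,\ell$, which is false. Hence $\theta\in(\mu_{2,1},\mu_{1,1})$.

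\paragraph{A suboptimal action.}
Fix $i\ge2$ and put $x_j=\theta-\mu_{i,j}$. Let $J\ge0$ be the number of indices $j$ with $x_j>0$ and $x_j^2T_i\ge\ell/100$; they are the first $J$ indices. Define
\[u_j=x_j^2\,\bE_\bmu\big[N_{i,j}(\tau)\wedge x_j^{-2}\big]\quad(j\le J),\qquad u=\sum_{j\le J}u_j.\]
We claim that $u>1/20$, and in particular that $J\ge1$.

Suppose not. Let $\sigma$ be the minimum of $\tau$ and the first time at which $N_{i,j}\ge x_j^{-2}$ for some $j\le J$. Let $E$ be the event that the strategy stops and recommends action $1$ with $N_{i,j}(\tau)<x_j^{-2}$ for all $j\le J$. This event is determined at time $\sigma$. By Markov's inequality, $\bP_\bmu(E)\ge1-\delta-u\ge0.8$.

Define $\bmu'$ by lowering $\mu_{1,j^*}$ to $\theta-\zeta$ and raising to $\theta$ all the arms of group $i$ that are below $\theta$. Action $1$ is not maximin under $\bmu'$, so $\bP_{\bmu'}(E)\le\delta$. As $\zeta\downarrow0$, the contributions to the left-hand side of \eqref{eq:change} are bounded as follows.
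\begin{itemize}
\item Arm $(1,j^*)$ contributes at most $0.06\,\ell$.
\item The raised arms with $j>J$ have $x_j^2T_i<\ell/100$, so together they contribute at most $0.06\,\ell$.
\item For $j\le J$ we have $N_{i,j}(\sigma)\le2(N_{i,j}(\tau)\wedge x_j^{-2})$, so these arms contribute at most $12u\le0.6$.
\end{itemize}
Thus $0.12\,\ell+0.6\ge0.49\,\ell$, which contradicts $\ell\ge\log10$. The claim is proved.

Now let $j\le J$, let $k\le K_i$, and put $m=1/(24\max[x_j^2,(\mu_{i,k}-\mu_{i,j})^2])\le x_j^{-2}$. The ratio $(N\wedge m)/m$ is nonincreasing in $m$, so Lemma~\ref{lem:swap} gives
\[20\,n_{i,k}\ge\bE_\bmu[N_{i,j}(\tau)\wedge m]\ge m\,u_j.\]
Summing over $k$ gives $u_j\le480\,T_i/H_{i,j}(\theta)$. Summing over $j\le J$ gives $1/20<u\le480\,T_i/S_{i,J}(\theta)$. With the definition of $J$, we conclude that
\[S_{i,J}(\theta)+\frac\ell{x_J^2}\le9600\,T_i+100\,T_i.\]
Adding these inequalities over $i\ge2$ to \eqref{eq:theta} yields $\Gamma_\bmu(1,\ell)\le9800\,T$. \qed

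\subsection{Proof of Theorem~\ref{thm:ratio}}

\paragraph{Upper bound.}
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the ratio of M-Knockout is at most $C\max(\lambda,\beta/\ell)$. For $\Delta\ge\Delta_0$ we have $\log\log(4L/\Delta)\le\log\log(1/\Delta_0)+\log(4L)$. Moreover $\log(4L)/\ell\le\log_+(L/\ell)+2$. This gives the upper bound.

Averaging over relabelings shows that $\rho\ge1$. It thus suffices to prove the two other lower bounds separately, when $L/\ell$, respectively $1/\Delta_0$, exceeds a large constant. In each case we fix a tree and a $\delta$-PAC strategy whose ratio on that tree is at most $R$, where $R\ge1$.

\paragraph{The term $\log_+(L/\ell)$.}
Take $K=2$, $K_1=1$, $K_2=L$ and $\mu_{1,1}=1/2$. Let $m$ be the largest integer with $\ell\,m\,4^{m+1}\le L$. Then $m\ge c\log(L/\ell)$, and we may assume $m\ge2$. Put $M=\ell\,4^{m+1}$ and, for $k=2,\dots,m+1$,
\[\eta_k=2^{-k},\qquad p_k=4^k/M\le1/2.\]
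Under $\bP_k$, each arm of group $2$ independently has mean $1/2-\eta_k$ with probability $p_k$, and mean $1/2$ otherwise. Under $\bP'_k$, we do the same and then reset one uniformly chosen arm of group $2$ to $1/4$. Under $\bP_0$, all means are $1/2$.

Every model drawn under $\bP'_k$ has gap $1/4$. Since $p_kL\ge16m$, a Chernoff bound shows that, with probability at least $0.9$, a fraction at least $p_k/2$ of group $2$ has mean at most $1/2-\eta_k$. In that case $\OPT\le C_0M$ by Lemma~\ref{lem:informed}, with $C_0\ge1$ absolute. Let
\[T=\lceil10RC_0M\rceil,\qquad E=\{\tau\le T,\ \ihat=1\}.\]
By Markov's inequality and the PAC property, $\bP'_k(E)\ge0.7$.

If $T>L/10\ge mM/10$, then $R\ge cm$ and we are done. Otherwise, couple the runs under $\bP_k$ and $\bP'_k$ so that they agree until the reset arm is drawn. This happens within $T$ draws with probability at most $T/L\le0.1$, so $\bP_k(E)\ge0.6$. On the other hand $\bP_0(E)\le\delta$: raise all of group $2$ by $\zeta$ and let $\zeta\downarrow0$, using that $\bP_\bmu(E)$ is continuous in $\bmu$. By Pinsker's inequality, the laws of the history up to $\tau\wedge T$ satisfy
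\begin{equation}\label{eq:half}
\KL(\bP_0,\bP_k)\ge1/2\qquad\text{for every }k.
\end{equation}

We now bound the sum of these divergences from above. Let $N_j=N_{2,j}(\tau\wedge T)$. Let $X_j(n)$ be the number of zeros minus the number of ones among the first $n$ samples of arm $(2,j)$, and let $X_j^*=\max_{0\le n\le N_j}X_j(n)$.

Fix $k$ and write $\eta=\eta_k$, $p=p_k$. The likelihood ratio of mean $1/2-\eta$ to mean $1/2$ on these $n$ samples is
\[Z_j(n)=(1+2\eta)^{\#\text{zeros}}(1-2\eta)^{\#\text{ones}}\le e^{2\eta X_j(n)}.\]
With $Y_j(n)=1-p+pZ_j(n)\ge1/2$, the independence of the means under $\bP_k$ gives
\[\KL(\bP_0,\bP_k)=\sum_j\bE_0\big[-\log Y_j(N_j)\big].\]
Let $\sigma_j$ be the first $n$ with $X_j(n)=2^k$, so that $Z_j(n)\le e^2$ for $n\le\sigma_j$. Under $\bP_0$, a draw of arm $j$ multiplies $Y_j$ by $1\pm\xi$ with equal probabilities, where $\xi=2\eta pZ_j/Y_j\le1/2$. Each of the first $\sigma_j$ draws therefore increases $-\log Y_j$, in conditional expectation, by
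\[-\tfrac12\log(1-\xi^2)\le\xi^2\le16e^4\eta^2p^2.\]
If $\sigma_j\le N_j$, all later draws together increase it by at most $\log\big((1-p+pe^2)/(1-p)\big)\le2e^2p$, because $Y_j\ge1-p$. Since $\eta_k^2p_k=1/M$ and $\sum_jN_j\le T$, we get
\[\KL(\bP_0,\bP_k)\le\frac{16e^4p_kT}M+\frac{2e^2}M\sum_j4^k\,\bP_0(X_j^*\ge2^k).\]
Now $\sum_kp_k\le1$ and $\sum_k4^k\mathbf 1\{X_j^*\ge2^k\}\le\frac43(X_j^*)^2$. Under $\bP_0$, the process $t\mapsto X_j(N_{2,j}(t\wedge\tau))$ is a martingale whose second moment at time $T$ is $\bE_0[N_j]$. Doob's inequality gives $\bE_0[(X_j^*)^2]\le4\,\bE_0[N_j]$. Therefore
\[\sum_{k=2}^{m+1}\KL(\bP_0,\bP_k)\le\frac{CT}M\le CR.\]
Comparing with \eqref{eq:half} gives $R\ge cm$.

\paragraph{The term $\log\log(1/\Delta_0)/\ell$.}
This is the argument of \citet{Far64} and \citet{CL15}, in the form that we need. Take $K=2$ and $K_1=K_2=1$, and let $m=\lfloor\log_2(1/\Delta_0)\rfloor$. For $2\le k\le m$, let $\bP_k$ have means $(1/2,1/2-2^{-k})$, and let $\bP_0$ have means $(1/2,1/2)$. By Lemma~\ref{lem:informed}, $\bE_k[\tau]\le a4^k$ with $a=CR\ell\ge1$.

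The continuity argument above, applied to each action, gives $\bP_0(\tau<\infty)\le2\delta$. Over the first $4^k/200$ draws we have $\KL(\bP_k,\bP_0)\le1/50$. By Pinsker's inequality, $\bP_k(\tau\le4^k/200)\le0.3$. Hence the event
\[E_k=\{4^k/200<\tau\le10a4^k\}\]
has $\bP_k(E_k)\ge0.6$. Inequality \eqref{eq:change} gives $4a\ge0.6\log(1/\bP_0(E_k))-\log2$, so $\bP_0(E_k)\ge e^{-8a}$. Any value of $\tau$ belongs to at most $1+\log_4(2000a)\le7a$ of the events $E_k$. Thus $(m-1)e^{-8a}\le7a$, which gives $a\ge c\log m$ and $R\ge c\log\log(1/\Delta_0)/\ell$. \qed

\subsection{Proof of Lemma~\ref{lem:swap}}

We may assume $P\ne Q$. First let $m$ be a positive integer. Let $\sigma$ be the minimum of $\tau$ and the first time at which $P$ or $Q$ has been drawn $m$ times. Put $a=\bE_\bmu[N_P(\sigma)]$ and $b=\bE_\bmu[N_Q(\sigma)]$. Then
\begin{equation}\label{eq:ab}
\bE_\bmu[N_P(\tau)\wedge m]\le a+m\,\bP_\bmu(N_Q(\sigma)=m)\le a+b.
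\end{equation}
Let $\bmu'$ be $\bmu$ with $P$ and $Q$ exchanged, and let $\phi,\phi'$ be the densities of the history up to $\sigma$ under the two models. By symmetry, $\bE_{\bmu'}[N_P(\sigma)]=b$.

Since $0\le N_P(\sigma)\le m$, the triangle inequality in $L^2$ gives $|\sqrt a-\sqrt b|\le\sqrt m\,\|\sqrt\phi-\sqrt{\phi'}\|_2$. Also
\[\|\sqrt\phi-\sqrt{\phi'}\|_2^2\le\KL(\phi,\phi')\le6(\mu_P-\mu_Q)^2(a+b).\]
Hence $\sqrt a-\sqrt b\le\frac12\sqrt{a+b}\le\frac12(\sqrt a+\sqrt b)$, that is, $a\le9b$. By \eqref{eq:ab}, the lemma holds for integer $m$ with constant $10$. For real $m\ge1$, use $N\wedge m\le2(N\wedge\lfloor m\rfloor)$.

For $m<1$, use $N\wedge m\le N\wedge1$ and define $\sigma$ with the integer $1$. The two models cannot be distinguished before $P$ or $Q$ has been observed, so $a=b$ whatever the means are, and \eqref{eq:ab} concludes. \qed

\subsection{Proof of Lemma~\ref{lem:informed}}

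We use Median Elimination \citep{EMM06}. Among $n$ arms with rewards in $[0,1]$, it finds with probability at least $0.9$ an arm whose mean is within $\eta/2$ of the smallest, using at most $Cn/\eta^2$ draws.

In round $s=1,2,\dots$, choose $\lceil5/p\rceil$ arms of group $2$ independently and uniformly, and apply Median Elimination to them. Draw the arm returned and arm $(1,1)$ each $\lceil32\eta^{-2}\log(2^{s+1}/\delta)\rceil$ times. Stop and recommend action $1$ if its empirical mean is larger by at least $\eta/4$. When $K_2=1$, also stop and recommend action $2$ in the symmetric event.

By Hoeffding's inequality, on any model, round $s$ makes a wrong recommendation with probability at most $\delta2^{-s-1}$. On any relabeling of $\bmu$, each round stops with probability at least $1-e^{-5}-0.1-\delta/4\ge3/4$, and it costs at most $C(1/p+\ell+s)/\eta^2$ draws. The expected total is therefore at most $C(1/p+\ell)/\eta^2$.

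To ensure termination on other models, alternate draws with an independent copy of M-Knockout at risk $\delta/2$, and return the first answer. The combined strategy is $\delta$-PAC, and its cost is at most twice as large. \qed

\subsection{Proof of Proposition~\ref{prop:eps}}

Let $L=K^3$ and $a_q=1/2+q/(32K)$. Under $\bP_0$, all arms of group $q$ have mean $a_q$, except for one uniformly placed \emph{hidden} arm of mean $1/4$. Under $\bP_r$, for $1\le r\le K$, the hidden arm of group $r$ is restored to $a_r$. Action $r$ is then the only acceptable answer.

A strategy designed for $\bP_r$ can proceed in rounds $s=1,2,\dots$. With $CK^2\log K$ draws of uniformly chosen arms per group, it estimates the average mean of every group within $1/(200K)$, with probability at least $0.9$. It selects the group whose estimate is closest to $a_r$. It then draws each arm of this group, and one random arm of each other group, $C(s+\log K)$ times. This gives confidence intervals of radius $1/64$ that hold simultaneously with probability at least $1-\delta2^{-s-1}$. It stops if these intervals show that the selected action is acceptable.

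On any relabeling of a model drawn under $\bP_r$, each round stops with probability at least $3/4$. Alternating draws with any $(\epsilon,\delta/2)$-PAC strategy shows that $\OPT_\epsilon\le CL\log K$ on these models.

Now take any $(\epsilon,\delta)$-PAC strategy. Let $T=\lfloor KL/100\rfloor$, and let $N_r$ be the number of draws in group $r$ up to $\tau\wedge T$. Couple the runs under $\bP_0$ and $\bP_r$ so that they agree until the hidden arm of group $r$ is drawn. Its position is independent of the run under $\bP_r$, so it is among the first $L/10$ draws in that group with probability at most $1/10$. Hence
\[\bP_r(\tau\le T,\ \ihat=r)\le\bP_0(\tau\le T,\ \ihat=r)+\tfrac1{10}+\bP_0(N_r>L/10).\]
The average of the right-hand side over $r$ is at most $1/K+1/5$. For $K\ge5$, some $r$ therefore has $\bP_r(\tau>T)\ge1/2$. One of the corresponding models has $\bE_\bmu[\tau]\ge cKL$. \qed

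\end{document}
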